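# Coexistence in an age-structured predator–prey system with diffusion: the exact parameter range and the failure of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when Walker's age-structured predator–prey system has a coexistence state. We prove his conjectures $N=\infty$ and $\delta=0$, with power rates, and remove his integrability hypothesis on the birth profile. We then show that in every dimension $n\ge2$ there are smooth domains with arbitrarily many coexistence states. The same construction disproves uniqueness for the classical elliptic Lotka–Volterra predator–prey system with constant coefficients and Dirichlet conditions.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded, smooth, connected open set. Let $A=-\Delta$ with Dirichlet conditions, with principal eigenvalue $\lambda_1$ and eigenfunction $\varphi>0$. Fix $\alpha_1,\alpha_2,\beta_1,\beta_2>0$, and put $J=[0,a_m]$ and
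$$h_1(u,v)=\alpha_1u+\alpha_2v,\qquad h_2(u,v)=\beta_1v-\beta_2u .$$
For $\eta,\xi>0$ we study
$$\partial_au+Au=-h_1(u,v)u,\qquad \partial_av+Av=-h_2(u,v)v,\tag{1}$$
$$u(0)=\eta\int_Jb_1(a)u(a)\,da,\qquad v(0)=\xi\int_Jb_2(a)v(a)\,da.\tag{2}$$
The profiles $b_j\in L^\infty(J)$ are nonnegative, and positive near $a_m$. We normalize $\int_Jb_je^{-\lambda_1a}\,da=1$, except in Theorem 3 and Section 5, where $\Omega$ varies. This only rescales $\eta$ and $\xi$.

Solutions have components in $\mathbb W=L^q(J,W^2_{q,D})\cap W^1_q(J,L^q)$, where $q>n+2$. A *coexistence state* is a solution with both components nonnegative and nonzero.

For a potential $h(a,x)$, let $\Pi_h(a)$ be the solution operator of $\partial_aw+Aw+hw=0$ from age $0$ to age $a$. Set
$$H_j[h]=\int_Jb_j(a)\Pi_h(a)\,da,$$
and let $r_j[h]$ be its spectral radius.

### Previous results

Walker [1] proved that a solution $(u_\eta,0)$ with $0\ne u_\eta\ge0$ exists exactly when $\eta>1$, and that it is unique. The same holds for $(0,v_\xi)$ and $\xi>1$. He introduced the thresholds
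$$\xi_0(\eta)=\frac1{r_2[-\beta_2u_\eta]},\qquad \eta_0(\xi)=\frac1{r_1[\alpha_2v_\xi]}.$$
Both are continuous on $(1,\infty)$ and tend to $1$ at $1$. The first is strictly decreasing and the second strictly increasing. Put $\delta=\xi_0(\infty)$ and $N=\eta_0(\infty)$.

His main theorem [1, Theorem 2.2] gives, for $\eta>1$, a branch of coexistence states $(\xi,u,v)$ issuing from $(\xi_0(\eta),u_\eta,0)$. This branch either joins $\{(\xi,0,v_\xi)\}$ or is unbounded. He shows that it joins if $\eta<N$ and
$$\int_J\frac{b_2(a)}{1-e^{-sa}}\,da<\infty\quad\text{for some }s>0.\tag{B}$$
Condition (B) excludes, for example, constant fertility.

For fixed $\xi>1$ he obtains a branch that is unbounded in $\eta$ under (B). For $\delta<\xi<1$ he obtains a local branch [1, Theorems 2.3 and 2.4]. In [2] he extends the latter to a global branch, which is unbounded in $\eta$ under (B). He conjectures $N=\infty$ and $\delta=0$ in [1, Remarks 4.8 and 5.2]. The second conjecture reappears as $\nu=0$ in [2]. These papers do not decide whether predator–prey coexistence states are unique.

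Uniqueness is a long-standing question even for the system without age structure,
$$Au=(\lambda-\alpha_1u-\alpha_2v)u,\qquad Av=(\mu+\beta_2u-\beta_1v)v.\tag{3}$$
It holds for $n=1$ (López-Gómez and Pardo [3]) and among radial solutions (Dancer, López-Gómez and Ortega [4]). See [5] for a recent survey. I know of no earlier example of non-uniqueness for (1)–(2) or for (3).

### New results

**Theorem 1 (the thresholds).** *Let $0<\theta<2/3$ with $\theta\le\alpha_2/\beta_1$. There are $c,C>0$ such that, for $\eta,\xi\ge2$,*
$$c(\eta\log\eta)^{-\beta_2/\alpha_1}\le\xi_0(\eta)\le C\eta^{-\beta_2/\alpha_1},\qquad c\,\xi^\theta\le\eta_0(\xi)\le C(\xi\log\xi)^{\alpha_2/\beta_1}.$$
*In particular, $\delta=0$ and $N=\infty$. The number $2/3$ cannot be increased: if $b_2=0$ and $b_1\ge\mathrm{const}>0$ near $a=0$, then $\eta_0(\xi)\le C\xi^{2/3}$.*

Thus $\xi_1:=\eta_0^{-1}$ is defined on all of $(1,\infty)$. Define $\eta_*(\xi)$ to be $\xi_0^{-1}(\xi)$, $1$ or $\eta_0(\xi)$, according as $0<\xi<1$, $\xi=1$ or $\xi>1$.

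**Theorem 2 (the coexistence region).** *The following hold without assumption (B).*

*(a) A coexistence state exists if and only if $\eta>1$ and $\xi_0(\eta)<\xi<\xi_1(\eta)$. This condition is equivalent to $\eta>\eta_*(\xi)$.*

*(b) Fix any $\eta>1$. The set of all coexistence states $(\xi,u,v)$, together with $(\xi_0(\eta),u_\eta,0)$ and $(\xi_1(\eta),0,v_{\xi_1(\eta)})$, is compact in $\mathbb R\times\mathbb W^2$. It contains a continuum joining these two points. In particular, Walker's unbounded alternative never occurs.*

*(c) Fix any $\xi>0$. There is a connected set of solutions $(\eta,u,v)$ whose $\eta$-projection is $[\eta_*(\xi),\infty)$. Apart from its single point over $\eta_*(\xi)$, it consists of coexistence states.*

**Theorem 3 (non-uniqueness).** *Let $n\ge2$, and let $a_m,b_1,b_2$ be given. There is $\kappa>0$ with the following property. If $\alpha_1\le\kappa\beta_2$ and $\beta_1\le\kappa\alpha_2$, then for every $k\ge1$ there are a bounded smooth connected domain $\Omega\subset\mathbb R^n$ and a nonempty open set of parameters $(\eta,\xi)$ for which (1)–(2) has at least $2^k$ coexistence states.*

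*The same holds for positive solutions of (3), with parameters $(\lambda,\mu)$ and an absolute constant $\kappa$.*

The domains in Theorem 3 are specially constructed. We do not decide uniqueness on convex domains, or for (1)–(2) when $n=1$.

## 2. Preliminaries and an a priori bound

Let $X$ be the space of continuous functions on $\overline\Omega$ vanishing on $\partial\Omega$, and let $Y=W^{2-2/q}_{q,D}\subset C^1(\overline\Omega)$. We use three standard parabolic facts.

First, as positive operators,
$$e^{-a\|h\|_\infty}e^{-aA}\le\Pi_h(a)\le e^{a\|h\|_\infty}e^{-aA}.\tag{4}$$
Second, the gradient estimate for the heat semigroup and Hopf's lemma give
$$e^{-aA}1\le Ca^{-1/2}\varphi,\qquad 0<a\le a_m.\tag{5}$$
Third, $(h,p)\mapsto H_j[h]p$ is continuous and compact from $C(J\times\overline\Omega)\times X$ to $Y$. This follows from Duhamel's formula and the integrable bound $\|e^{-aA}\|_{L^q\to W^s_q}\le Ca^{-s/2}$ for $2-2/q<s<2$. By maximal regularity, a solution of (1) in $C(J,X)^2$ with initial data in $Y^2$ belongs to $\mathbb W^2$.

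We also use the following results from [1, Lemmas 3.1, 3.2, 3.6 and 3.8].

**(W1)** Let $h:J\to C(\overline\Omega)$ be Hölder continuous, as elements of $\mathbb W$ are. Then $H_j[h]$ is compact and strongly positive on $Y$. Its spectral radius is a simple eigenvalue with a strictly positive eigenfunctional, and is the only eigenvalue with a positive eigenvector. It is strictly decreasing in $h$, and $r_j[0]=1$.

**(W2)** For some $c>0$, we have $u_\eta(0)\ge c(\eta-1)\varphi$ and $v_\xi(0)\ge c(\xi-1)\varphi$.

**(W3)** A coexistence state satisfies $u\le u_\eta$ if $\eta>1$, and $v\ge v_\xi$ if $\xi>1$.

If $0\ne p\in X$, $p\ge0$ and $H_j[h]p\le\rho p$, then $r_j[h]\le\rho$. To see this, apply $H_j[h]$ once more and pair with the eigenfunctional. The same holds with both inequalities reversed.

The next lemma replaces (B).

**Lemma 4.** *Let $T\ge2$ and $\eta,\xi\le T$. Let $(u,v)\in C(J,X)^2$ be a nonnegative solution of (1) with*
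$$u(0)\le\eta\int_Jb_1u\,da,\qquad v(0)\le\xi\int_Jb_2v\,da.$$
*Then $\|u(0)\|_\infty\le CT\log T$ and $\|v(0)\|_\infty\le C(T)$. If $u=0$, then $\|v(0)\|_\infty\le CT\log T$.*

*Proof.* Put $M_1=\|u(0)\|_\infty$ and $M_2=\|v(0)\|_\infty$. Comparison with spatially constant supersolutions gives
$$u(a)\le\frac{M_1}{1+\alpha_1M_1a},\qquad v(a)\le\frac{e^{\beta_2M_1a}M_2}{1+\beta_1M_2a}.\tag{6}$$
Integrating, we obtain
$$M_1\le CT\log(1+\alpha_1a_mM_1),\qquad M_2\le CTe^{\beta_2M_1a_m}\log(1+\beta_1a_mM_2).$$
Since $\log(1+s)\le\sqrt s$, the first inequality gives $M_1\le CT^2$. Substituting back gives $M_1\le CT\log T$. The second inequality is then treated in the same way. ∎

The bounds (6) do not use the birth conditions. They also show that (1) has a solution on all of $J$ for any nonnegative initial data in $X^2$.

## 3. Proof of Theorem 1

Let $(w,\alpha,t)$ denote either $(u_\eta,\alpha_1,\eta)$ or $(v_\xi,\beta_1,\xi)$, with $t\ge2$. Then $\partial_aw+Aw=-\alpha w^2$. Put $M=\|w(0)\|_\infty$. Lemma 4, (6) and (W2) give
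$$M\le Ct\log t,\qquad w(a)\le\bar w(a):=\frac{M}{1+\alpha Ma},\qquad w(0)\ge ct\varphi.\tag{7}$$
Since $w(a/2)\le2/(\alpha a)$, estimate (5) gives a bound independent of $t$:
$$w(a)\le e^{-aA/2}w(a/2)\le Ca^{-3/2}\varphi.\tag{8}$$

We interpolate geometrically between $w$ and the heat solution $\phi(a)=e^{-\lambda_1a}\varphi$. This is the mechanism behind Kingman's log-convexity of spectral radii [6]. For $\vartheta\in\mathbb R$, set $z=\phi^{1-\vartheta}w^\vartheta$.

For fixed $t$, the ratio $w/\phi$ is bounded above and below by positive constants, by (4), (7) and $w(0)\in Y$. Thus $z$ is continuous on $J\times\overline\Omega$ and vanishes on $J\times\partial\Omega$. In the interior, differentiation gives
$$(\partial_a-\Delta+\vartheta\alpha w)z=\vartheta(1-\vartheta)\,z\,|\nabla\log(w/\phi)|^2.$$

If $0<\vartheta<2/3$, then $z$ is a supersolution and $z(0)\ge(ct)^\vartheta\varphi$. By the maximum principle and (8),
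$$(ct)^\vartheta\,\Pi_{\vartheta\alpha w}(a)\varphi\le z(a)\le Ca^{-3\vartheta/2}\varphi.$$
The right side is integrable in $a$, so
$$r_j[\vartheta\alpha w]\le Ct^{-\vartheta}\qquad(0<\vartheta<2/3).\tag{9}$$

If $\vartheta<0$, then $z$ is a subsolution and $z(0)\le(ct)^\vartheta\varphi$. Hence
$$(ct)^\vartheta\,\Pi_{\vartheta\alpha w}(a)\varphi\ge z(a)\ge c'a^{3|\vartheta|/2}\varphi,$$
and so
$$r_j[\vartheta\alpha w]\ge c''t^{|\vartheta|}\qquad(\vartheta<0).\tag{10}$$

Taking $w=u_\eta$ and $\vartheta=-\beta_2/\alpha_1$ in (10) gives the upper bound for $\xi_0$. Since $\alpha_2v_\xi\ge\theta\beta_1v_\xi$, estimate (9) gives the lower bound for $\eta_0$.

For the other two bounds, note that for every real $\vartheta$,
$$r_j[\vartheta\alpha\bar w]=\int_Jb_j(a)e^{-\lambda_1a}(1+\alpha Ma)^{-\vartheta}\,da.$$
By monotonicity and (7),
$$r_2[-\beta_2u_\eta]\le(1+C\eta\log\eta)^{\beta_2/\alpha_1},\qquad r_1[\alpha_2v_\xi]\ge(1+C\xi\log\xi)^{-\alpha_2/\beta_1}.$$

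Finally, suppose that $b_2=0$ and $b_1\ge\mathrm{const}>0$ near $0$. By (2) and (8), $v_\xi(0)\le C\xi\varphi$, and hence $v_\xi(a)\le C\xi\varphi$ for all $a$. For large $\xi$, take a ball of radius $\xi^{-1/3}$ in $\Omega$ that touches $\partial\Omega$. On this ball $\alpha_2v_\xi\le C\xi^{2/3}$, and the principal eigenvalue of the ball is a constant times $\xi^{2/3}$.

Let $p$ be the principal eigenfunction of the ball, extended by zero. The maximum principle gives $\Pi_{\alpha_2v_\xi}(a)p\ge e^{-C\xi^{2/3}a}p$. Integrating against $b_1$ gives $r_1[\alpha_2v_\xi]\ge c\xi^{-2/3}$. ∎

## 4. Proof of Theorem 2

**Necessity.** By (W1), a coexistence state satisfies
$$\eta\, r_1[h_1(u,v)]=\xi\, r_2[h_2(u,v)]=1.$$
Strict monotonicity gives $\eta>1$. By (W3), it also gives $1<\xi r_2[-\beta_2u_\eta]$ and, if $\xi>1$, $1<\eta r_1[\alpha_2v_\xi]$. Therefore $\xi_0(\eta)<\xi<\xi_1(\eta)$.

**Saturated solutions.** Borrowing a notion from finite-dimensional ecology [7], call a nonnegative solution *saturated* if
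$$\eta\, r_1[h_1(u,v)]\le1,\qquad \xi\, r_2[h_2(u,v)]\le1.$$
Every coexistence state is saturated. Among the other solutions:

- $(0,0)$ is saturated exactly when $\eta,\xi\le1$;
- $(u_\eta,0)$ is saturated exactly when $\xi\le\xi_0(\eta)$;
- $(0,v_\xi)$ is saturated exactly when $\eta\le\eta_0(\xi)$.

So for $\eta>\eta_*(\xi)$, the saturated solutions are precisely the coexistence states. For $\eta=\eta_*(\xi)$ there is exactly one saturated solution. It is $(u_\eta,0)$, $(0,0)$ or $(0,v_\xi)$, according as $\xi<1$, $\xi=1$ or $\xi>1$.

**Proposition 5.** *Let $t\mapsto(\eta(t),\xi(t))\in(0,\infty)^2$ be continuous on $[0,1]$. The set of $(t,u,v)$ such that $(u,v)$ is a saturated solution at $(\eta(t),\xi(t))$ is compact in $[0,1]\times\mathbb W^2$. It contains a continuum projecting onto $[0,1]$.*

*Proof.* Choose $L$ strictly larger than the bounds of Lemma 4 along the path. Put $\ell(p)=\int_\Omega p\varphi$. For a large $M$ to be fixed below, let
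$$S=\{p\in X:\ p\ge0,\ \ell(p)=1,\ \|p\|_\infty\le M\},\qquad Z=[0,L]^2\times S^2.$$
Given $(s_1,s_2,p_1,p_2)\in Z$, solve (1) with initial data $s_jp_j/\|p_j\|_\infty$, and put $G_j=H_j[h_j(u,v)]p_j$. By (6), the potentials $h_j(u,v)$ are bounded independently of $M$. Hence (4) gives $\ell(G_j)\ge c>0$, independently of $M$.

By (5) and the semigroup property, the heat kernel at times $a\ge\tau>0$ is at most $C_\tau\varphi(y)$, where $y$ is the integration variable. Splitting the age integral at $\tau$ gives $\|G_j\|_\infty\le C\tau\|p_j\|_\infty+C_\tau'$. Choose $\tau$ small and then $M$ large, so that $S\neq\emptyset$ and
$$\frac{\|G_j\|_\infty}{\ell(G_j)}\le\frac12\|p_j\|_\infty+\frac M2.\tag{11}$$
The derivation of (11) does not use $\|p_j\|_\infty\le M$.

Write $(\zeta_1,\zeta_2)=(\eta(t),\xi(t))$, and let $\pi$ be the nearest-point projection of $\mathbb R$ onto $[0,L]$. Define $F_t:Z\to Z$ by
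$$s_j\mapsto\pi\big(s_j+\zeta_j\ell(G_j)-1\big),\qquad p_j\mapsto G_j/\ell(G_j).$$
This is a compact continuous homotopy of self-maps of a closed bounded convex set. By the Leray–Schauder–Browder continuation theorem [8], its compact set of fixed points contains a continuum meeting both $t=0$ and $t=1$.

At a fixed point, $p_j\in Y$, so $(u,v)\in\mathbb W^2$ and $\ell(G_j)=r_j[h_j(u,v)]$. If $s_j>0$, then $\zeta_j\ell(G_j)\ge1$. The birth inequalities of Lemma 4 therefore hold, trivially so when $s_j=0$. Hence $s_1,s_2<L$. It follows that $\zeta_j\ell(G_j)\le1$, with equality if $s_j>0$. Thus $(u,v)$ satisfies (2) and is saturated.

Conversely, every saturated solution comes from a fixed point. Take $s_j$ to be the sup norms of its initial values, and $p_j$ the principal eigenvectors of $H_j[h_j(u,v)]$ with $\ell(p_j)=1$. Inequality (11) shows that $p_j\in S$.

Finally, the map from fixed points to $\mathbb W^2$ is continuous, by the smoothing property of $H_j$ and maximal regularity. ∎

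For fixed $\eta>1$, apply Proposition 5 to the segment $\xi_0(\eta)\le\xi\le\xi_1(\eta)$. This proves (b) and the sufficiency in (a).

For fixed $\xi$, apply it to the segments $\eta_*(\xi)\le\eta\le\eta_*(\xi)+m$, for $m=1,2,\dots$. The resulting continua share their unique point over $\eta_*(\xi)$. Their union is therefore connected, which proves (c). ∎

## 5. Proof of Theorem 3

We first find a predator–prey system on a hexagon with two nondegenerate positive solutions. We then realize $k$ copies of the hexagon at the bottom of the spectrum of a Dirichlet Laplacian, and lift the $2^k$ resulting solutions.

Realizing graph operators in low spectra is an idea of Colin de Verdière [9]. Dancer [10] used the shape of the domain in studying non-uniqueness for competing species.

### 5.1. Two solutions on a hexagon

A solution is *nondegenerate* if the Jacobian of the system is invertible there.

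**Lemma 6.** *There are $\kappa_0>0$, weights $c_1,\dots,c_6>0$ and a symmetric $6\times6$ matrix $K$ with the following properties. The off-diagonal entries of $K$ are negative on the edges of the cycle $1,2,\dots,6,1$ and zero elsewhere. For all $\kappa_1,\kappa_2\in[0,\kappa_0]$, the system*
$$(Kx)_i=x_i\big(1-c_i(\kappa_1x_i+y_i)\big),\qquad (Ky)_i=c_iy_i(x_i-\kappa_2y_i)\tag{12}$$
*has two distinct nondegenerate solutions in $(0,\infty)^{12}$.*

*Proof.* By the implicit function theorem, it suffices to treat $\kappa_1=\kappa_2=0$. We construct a system
$$(Sx)_i=x_i(m_i-\hat c_iy_i),\qquad (Sy)_i=\hat c_ix_iy_i\tag{13}$$
with $S$ symmetric and $m_i,\hat c_i>0$. In the variables $m_i^{1/2}x_i$ and $m_i^{1/2}y_i$, it takes the required form, with $K_{ij}=S_{ij}/\sqrt{m_im_j}$ and $c_i=\hat c_im_i^{-3/2}$.

Take
$$S_{12}=S_{23}=S_{45}=S_{56}=-1,\qquad S_{34}=S_{61}=-3.$$
For $0<t<1$, the following table gives the remaining coefficients and introduces new variables. The index $l$ is $1$ on vertices $1,2,3$ and $2$ on vertices $4,5,6$.

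| vertex $i$ | $S_{ii}$ | $m_i$ | $\hat c_i$ | $x_i$ | $y_i$ |
|---|---|---|---|---|---|
| $1,4$ | $19/(6t)$ | $25/(6t)$ | $1/t$ | $p_l$ | $P_l$ |
| $2,5$ | $13t/6$ | $t$ | $t$ | $q_l$ | $Q_l/t$ |
| $3,6$ | $t^{-2}$ | $t^{-2}-1$ | $1$ | $r_l$ | $tR_l$ |

With $l'=3-l$, system (13) is equivalent to
$$\begin{aligned}
p_l(P_l-1)&=t(q_l+3r_{l'}),&\qquad (\tfrac{19}6-p_l)P_l-Q_l&=3t^2R_{l'},\\
q_lQ_l-p_l-r_l&=-\tfrac76tq_l,& (\tfrac{13}6-q_l)Q_l-P_l&=tR_l,\\
r_l-q_l-3p_{l'}&=-tr_lR_l,& R_l-Q_l&=3tP_{l'}+t^2r_lR_l.
\end{aligned}$$
These equations make sense at $t=0$. There, for positive unknowns, five of the six pairs give successively
$$P_l=1,\quad p_l=\tfrac{19}6-Q_l,\quad q_l=\tfrac{13}6-\tfrac1{Q_l},\quad r_l=q_l+3p_{l'},\quad R_l=Q_l.$$
At each step, the derivative with respect to the eliminated variable is nonzero. The remaining pair, $q_lQ_l-p_l-r_l=0$, becomes
$$19Q_1+\frac6{Q_1}+18Q_2=95,\qquad 19Q_2+\frac6{Q_2}+18Q_1=95.$$
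Both $(Q_1,Q_2)=(2,3)$ and $(3,2)$ solve this system. At each of them the Jacobian determinant is
$$\tfrac{35}2\cdot\tfrac{55}3-18^2=-\tfrac{19}6\ne0.$$
All the eliminated variables are positive, because $p_l\in\{\frac76,\frac16\}$ and $q_l\in\{\frac53,\frac{11}6\}$. The implicit function theorem now gives two nondegenerate positive solutions for small $t>0$. Fix one such $t$. ∎

Multiplying all $c_i$ by the same positive constant only rescales the solutions of (12). We may therefore assume that
$$c_i\ge\int_{(0,1)^n}(\psi^0)^3,\qquad\text{where }\ \psi^0(x)=2^{n/2}\prod_{m=1}^n\sin\pi x_m.$$
From now on, $K$ denotes the direct sum of $k$ copies of the matrix in Lemma 6, and the weights are repeated accordingly. System (12) then has at least $2^k$ nondegenerate positive solutions.

### 5.2. Realizing the matrix by a domain

Functions are extended by zero outside their domains, and $(\cdot,\cdot)$ denotes the $L^2$ inner product. We use the following density theorem of Dal Maso and Mosco [11]. An explicit construction is given in [12].

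> Let $n\ge2$ and let $D\subset\mathbb R^n$ be bounded and open. Let $\mathfrak m$ be a nonnegative Radon measure on $D$ that vanishes on sets of capacity zero. Let $\mathcal L$ be the operator of the form $\int|\nabla f|^2+\int f^2\,d\mathfrak m$ on $H^1_0(D)\cap L^2(\mathfrak m)$. Then there are open sets $O_l\subset D$ whose inverse Dirichlet Laplacians converge strongly in $L^2(D)$ to $\mathcal L^{-1}$.

**Lemma 7.** *There are $\Lambda,\gamma>0$, independent of $k$, with the following property. For all small $\varepsilon>0$ there are smooth connected domains $\Omega_\varepsilon$, contained in a ball independent of $\varepsilon$, such that:*

*(i) The span $E$ of the first $6k$ Dirichlet eigenfunctions has an orthonormal basis $(e_i)$ with $e_i\to\psi_i$ in $L^2$ as $\varepsilon\to0$. The $\psi_i$ are bounded and nonnegative, $\psi_i\psi_j=0$ for $i\ne j$, and $\int\psi_i^3=c_i$.*

*(ii) In this basis, $A|_E=\Lambda I+\varepsilon K_\varepsilon$, where $K_\varepsilon\to K$.*

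*(iii) All other eigenvalues are at least $\Lambda+\gamma$.*

*Proof.* **Step 1: cells.** Take $k$ separated blocks, each consisting of six open unit cubes in a $2\times3$ array. Label the cubes $D_i$ cyclically around each block. Then $D_i$ and $D_j$ share a face whenever $\{i,j\}$ is an edge.

On $D_i$, let $\psi_i$ be a translate of
$$\psi^0(1+\zeta)\big/\|\psi^0(1+\zeta)\|_2,\qquad 0\le\zeta\in C_c^\infty((0,1)^n).$$
The integral of the cube of this function equals $\int(\psi^0)^3$ at $\zeta=0$. By Hölder's inequality, it becomes arbitrarily large when $\zeta$ is a large multiple of a function with small support. By continuity, we can arrange $\int\psi_i^3=c_i$. Use the same six functions in every block.

The functions $\Delta\psi_i/\psi_i$ are smooth, and equal $-n\pi^2$ near $\partial D_i$. Choose $\Lambda>0$ so that
$$V:=\Lambda+\Delta\psi_i/\psi_i\ge1\quad\text{on each }D_i.$$
Since $\psi_i>0$, it is the Dirichlet ground state of $-\Delta+V$ on $D_i$, with simple eigenvalue $\Lambda$. Choose $\gamma>0$ so that all the second eigenvalues are at least $\Lambda+3\gamma$.

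**Step 2: windows.** Let $\nu_i>0$ be the inward normal derivative of $\psi_i$ on the open faces of $D_i$. For each edge $e=\{i,j\}$, choose a smooth function $g_e\ge0$, compactly supported in the common open face, with
$$\int g_e\nu_i\nu_j\,dS=-K_{ij}.$$
Put $W_e=\{g_e>0\}$. The set $D=\bigcup_iD_i\cup\bigcup_eW_e$ is open. Define a piecewise constant function $d$ by
$$d=K_{ii}+\sum_{e\ni i}\int g_e\nu_i^2\,dS\quad\text{on }D_i.$$
For small $\varepsilon$, the measure
$$\mathfrak m_\varepsilon=(V+\varepsilon d)\,dx+\sum_e\frac1{\varepsilon g_e}\,dS|_{W_e}$$
satisfies the hypotheses of the density theorem on $D$. Let $\mathcal L_\varepsilon$ be its operator.

Consider an $L^2$-normalized sequence with bounded energy as $\varepsilon\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. Its traces on the windows tend to zero, so its limit lies in $\bigoplus_iH^1_0(D_i)$. Applying this to eigenfunctions, lower semicontinuity and the min–max principle give
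$$\liminf_{\varepsilon\to0}\lambda_{6k+1}(\mathcal L_\varepsilon)\ge\Lambda+3\gamma.\tag{14}$$

Next, for each $e\ni i$, extend $g_e\nu_i$ off its face by multiplying by a smooth cutoff of the normal coordinate. Take the cutoff equal to $1$ at $0$ and supported in $(-\frac12,\frac12)$. Let $\chi_i$ be the sum of these extensions. It is smooth on $\mathbb R^n$ and vanishes outside $D$, so $\chi_i\in H_0^1(D)$. On $W_e$ it equals $g_e\nu_i$ if $i\in e$, and $0$ otherwise.

Green's formula gives
$$\int\big(\nabla\psi_i\cdot\nabla f+(V-\Lambda)\psi_if\big)=-\sum_{e\ni i}\int_{W_e}\nu_if\,dS,\qquad f\in H^1_0(D).\tag{15}$$
The function $\Psi_i=\psi_i+\varepsilon\chi_i$ belongs to the form domain of $\mathcal L_\varepsilon$. When the form is evaluated on $\Psi_i$ and $f$, the window terms cancel the right side of (15) exactly. Hence
$$(\mathcal L_\varepsilon-\Lambda)\Psi_i=\varepsilon\big[(-\Delta+V-\Lambda)\chi_i+d\Psi_i\big].\tag{16}$$
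Using (15) for $\psi_j$ with $f=\chi_i$ gives
$$\big((-\Delta+V-\Lambda)\chi_i,\psi_j\big)=-\sum_{e\ni i,j}\int g_e\nu_i\nu_j\,dS.$$
By the choice of $g_e$ and $d$, it follows that
$$\big((\mathcal L_\varepsilon-\Lambda)\Psi_i,\psi_j\big)=\varepsilon K_{ij}+O(\varepsilon^2).\tag{17}$$

Let $P_\varepsilon$ be the spectral projection of $\mathcal L_\varepsilon$ for $[\Lambda-\gamma,\Lambda+\gamma]$. By (16), $P_\varepsilon\Psi_i=\psi_i+O(\varepsilon)$ in $L^2$. Together with (14), this shows that $P_\varepsilon$ projects exactly onto the first $6k$ eigenfunctions. By (16) and (17),
$$\big((\mathcal L_\varepsilon-\Lambda)P_\varepsilon\Psi_i,P_\varepsilon\Psi_j\big)=\big((\mathcal L_\varepsilon-\Lambda)\Psi_i,P_\varepsilon\Psi_j\big)=\varepsilon K_{ij}+O(\varepsilon^2).$$
The Gram matrix of the $P_\varepsilon\Psi_i$ is $I+O(\varepsilon)$. Orthonormalizing them gives (i)–(iii) for $\mathcal L_\varepsilon$, with $2\gamma$ in place of $\gamma$.

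**Step 3: smooth connected domains.** Fix $\varepsilon$ and a ball $U\supset\overline D$. For open $O\subset U$, let $G_O$ be the inverse Dirichlet Laplacian of $O$, regarded as an operator on $L^2(U)$. These operators are self-adjoint and uniformly bounded into $H^1_0(U)$. By Rellich's theorem, strong convergence of a sequence of them implies norm convergence.

By the density theorem, $\mathcal L_\varepsilon^{-1}$ is thus a norm limit of operators $G_O$. We may take $O$ smooth, since $G_{O'}\to G_O$ along an increasing exhaustion of $O$ by smooth open sets $O'$.

A bounded smooth $O$ has finitely many components. Add finitely many segments in $U$ to $\overline O$ to obtain a connected compact set, and take smooth connected neighbourhoods $\Omega^l$ shrinking to it. Since $n\ge2$, the segments have measure zero. Any weak $H^1$ limit of $G_{\Omega^l}f$ therefore vanishes almost everywhere outside $O$. As $O$ is smooth, this limit belongs to $H^1_0(O)$, and hence equals $G_Of$.

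So $\mathcal L_\varepsilon^{-1}$ is a norm limit of operators $G_\Omega$ with $\Omega\subset U$ smooth and connected. Their eigenvalues converge, as do the spectral projections for the isolated group of the $6k$ largest eigenvalues. Project the basis from Step 2 and orthonormalize it. Choose $\Omega_\varepsilon$ so that (iii) holds and the errors in the basis and in its matrix are at most $\varepsilon^2$. ∎

### 5.3. Lifting the solutions

We work on $\Omega_\varepsilon$ and treat (1)–(2) and (3) together. All constants are independent of $\varepsilon$. No estimate below depends on the regularity of $\partial\Omega_\varepsilon$.

**Step 1: linear estimates.** Domination by the Gaussian kernel gives $\|e^{-aA}\|_{L^\infty\to L^\infty}\le1$ and $\|e^{-A}\|_{L^2\to L^\infty}\le C$. Writing $e_i=e^{-A}(e^Ae_i)$, we get $\|e_i\|_\infty\le C$. Thus the orthogonal projection $P$ onto $E$ is uniformly bounded on $X$. Also $e_i\to\psi_i$ in $L^3$, so
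$$\int e_ie_je_l\longrightarrow\begin{cases}c_i&\text{if }i=j=l,\\0&\text{otherwise.}\end{cases}\tag{18}$$
Moreover,
$$\|e^{-aA}(I-P)\|_{X\to X}\le Ce^{-(\Lambda+\gamma)a},\qquad a\ge0.\tag{19}$$
For $a\le1$ this is immediate. For $a\ge1$, use Lemma 7(iii) in $L^2$ for time $a-1$, and then apply $e^{-A}$.

For problem (1)–(2), put $\hat b_j=b_j/\int_Jb_je^{-\Lambda a}\,da$, extended by zero to $(0,\infty)$. For problem (3), put $\hat b_j\equiv\Lambda$ on $(0,\infty)$. In both cases $\hat b_je^{-\Lambda a}$ is a probability density. Define
$$B_j=\int_0^\infty\hat b_je^{-aA}\,da,\qquad\tau_j=\int_0^\infty a\,\hat b_je^{-\Lambda a}\,da,\qquad\rho_j=\int_0^\infty\hat b_je^{-(\Lambda+\gamma)a}\,da<1.$$
The operator $B_j$ is self-adjoint and commutes with $P$, and
$$B_j|_E=I-\varepsilon\tau_jK_\varepsilon+O(\varepsilon^2),\qquad\|B_j(I-P)\|_{L^2\to L^2}\le\rho_j.\tag{20}$$
Writing $B_j^m$ as an $m$-fold integral and using (19) gives $\|B_j^m(I-P)\|_{X\to X}\le C\rho_j^m$. Hence $I-B_j$ has a uniformly bounded inverse on $(I-P)X$.

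**Step 2: a common formulation.** Let $\sigma=(\sigma_1,\sigma_2)$ lie in a bounded neighbourhood of $(1,0)$. Let $f=(f_1,f_2)$ lie in a ball of fixed radius in $X^2$. We write both problems as
$$f_j=T_j(f)f_j,\qquad j=1,2.\tag{21}$$

For (3), take $(\lambda,\mu)=(\Lambda+\varepsilon\sigma_1,\Lambda+\varepsilon\sigma_2)$ and $(u,v)=\varepsilon f$, and set
$$T_j(f)w=A^{-1}\big[(\Lambda+\varepsilon\sigma_j-\varepsilon h_j(f))w\big].$$

For (1)–(2), define $\eta$ and $\xi$ by
$$\eta b_1=(1+\varepsilon\tau_1\sigma_1)\hat b_1,\qquad \xi b_2=(1+\varepsilon\tau_2\sigma_2)\hat b_2.$$
For small $\varepsilon$, the contraction principle in $C(J,X)^2$ gives a solution $(u,v)$ of (1) with initial value $\varepsilon f$, whatever the signs of the $f_j$. The map $f\mapsto(u,v)/\varepsilon$ is uniformly bounded and Lipschitz, and
$$(u,v)(a)=\varepsilon e^{-aA}f+O(\varepsilon^2).$$
Set
$$T_j(f)=(1+\varepsilon\tau_j\sigma_j)\int_J\hat b_j(a)\Pi_{h_j(u,v)}(a)\,da.$$

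In both cases $T_j(f)$ preserves nonnegativity for small $\varepsilon$, and
$$T_j(f)=B_j+\varepsilon\mathcal N_j(f).\tag{22}$$
Here $\mathcal N_j(f)$ is uniformly bounded as an operator on $X$ and on $L^2$. As an operator on $X$, it is also uniformly Lipschitz in $f$. For (3) these statements are immediate, since $B_j=\Lambda A^{-1}$. For (1)–(2) they follow from
$$\Pi_h(a)=e^{-aA}-\int_0^ae^{-(a-s)A}h(s)\Pi_h(s)\,ds.\tag{23}$$

On $E$ we have $e^{-aA}=e^{-\Lambda a}I+O(\varepsilon)$ for $a\in J$, and $A^{-1}=\Lambda^{-1}I+O(\varepsilon)$. Using (23) and self-adjointness, we obtain for bounded $f\in E^2$
$$(\mathcal N_j(f)f_j,e_i)=\tau_j\big(\sigma_jf_j-\omega_jh_j(f)f_j,\ e_i\big)+O(\varepsilon).\tag{24}$$
Here $\omega_j=1$ for (3), while for (1)–(2)
$$\omega_j=\frac1{\tau_j}\int_J\hat b_j(a)\int_0^ae^{-\Lambda(a-s)}e^{-2\Lambda s}\,ds\,da>0.$$
These numbers do not depend on $k$ or on $\alpha_1,\alpha_2,\beta_1,\beta_2$. We take
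$$\kappa=\kappa_0\min\{\omega_1/\omega_2,\ \omega_2/\omega_1\}.$$

**Step 3: reduction to the graph.** Write
$$f_1=\sum_ix_ie_i+w_1,\qquad f_2=\sum_iy_ie_i+w_2,\qquad Pw_j=0.$$
The $(I-P)$-component of (21) is
$$w_j=\varepsilon(I-B_j)^{-1}(I-P)\mathcal N_j(f)f_j.$$
For $(x,y)$ in a fixed bounded set and $\varepsilon$ small, the right side is a contraction of the unit ball of $((I-P)X)^2$. Its fixed point depends continuously on $(x,y,\sigma)$ and is $O(\varepsilon)$.

Insert this fixed point into $f_j-T_j(f)f_j$, pair with $e_i$, and divide by $\varepsilon\tau_j$. This defines a continuous map $\Phi_\varepsilon(x,y;\sigma)\in\mathbb R^{12k}$, whose zeros give solutions of (21). By (18), (20), (22) and (24), it converges uniformly on bounded sets to the map $\Phi$ with components
$$(Kx)_i-x_i\big(\sigma_1-\omega_1c_ih_1(x_i,y_i)\big),\qquad (Ky)_i-y_i\big(\sigma_2-\omega_2c_ih_2(x_i,y_i)\big).$$
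At $\sigma=(1,0)$, the equation $\Phi=0$ is exactly (12) in the variables $\omega_2\beta_2x$ and $\omega_1\alpha_2y$, with
$$\kappa_1=\frac{\omega_1\alpha_1}{\omega_2\beta_2}\le\kappa_0,\qquad\kappa_2=\frac{\omega_2\beta_1}{\omega_1\alpha_2}\le\kappa_0.$$
It therefore has $2^k$ nondegenerate positive zeros. Surround them by disjoint closed balls in $(0,\infty)^{12k}$, on each of which $\Phi$ has Brouwer degree $\pm1$. Choose a closed disc $\Sigma$ centred at $(1,0)$ such that $\Phi$ has no zeros on the boundaries of these balls for $\sigma\in\Sigma$.

By stability of the degree, for all small $\varepsilon$ and all $\sigma\in\Sigma$, each ball contains a zero of $\Phi_\varepsilon$. These zeros give $2^k$ distinct solutions of (21), each with both components nonzero.

**Step 4: positivity.** We claim that all these solutions are nonnegative when $\varepsilon$ is small, uniformly in $\sigma\in\Sigma$. Suppose not. Then, for some $j$ and along a sequence $\varepsilon\to0$, there are such solutions with $f_j^-=\max(-f_j,0)\ne0$.

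Since $T_j(f)$ preserves nonnegativity, (21) gives $f_j^-\le T_j(f)f_j^-$. Put $z=f_j^-/\|f_j^-\|_2$. By (20) and (22),
$$1\le(T_j(f)z,z)\le\|Pz\|_2^2+\rho_j\|(I-P)z\|_2^2+C\varepsilon.$$
Because $\rho_j<1$, this forces $(I-P)z\to0$ in $L^2$. Along a subsequence, $z\to\sum_it_i\psi_i$ in $L^2$, with $\sum_it_i^2=1$. Each $t_i$ is nonnegative, since $z\ge0$.

Along a further subsequence, $f_j\to\sum_is_i\psi_i$ in $L^2$. Each $s_i$ is strictly positive, since the closed balls of Step 3 lie in the open positive orthant. Hence
$$(f_j,z)\to\sum_is_it_i>0.$$
But $(f_j,z)=-\|f_j^-\|_2<0$, a contradiction.

Now fix a sufficiently small $\varepsilon$, and take $\Omega=\Omega_\varepsilon$. For (1)–(2), equation (21) gives $f_j\in Y$, so we have $2^k$ coexistence states in $\mathbb W^2$. For (3), elliptic regularity and the strong maximum principle give $2^k$ classical solutions that are positive in $\Omega$.

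In both cases the parameters are an invertible affine function of $\sigma$. The interior of $\Sigma$ therefore gives the required open set. ∎

## References

Numbered statements of [1] refer to the arXiv version.

1. Ch. Walker, *On positive solutions of some system of reaction-diffusion equations with nonlocal initial conditions*, J. Reine Angew. Math. 660 (2011); arXiv:1003.4698.
2. Ch. Walker, *On nonlocal parabolic steady-state equations of cooperative or competing systems*, Nonlinear Anal. Real World Appl. 12 (2011); arXiv:1008.3125.
3. J. López-Gómez and R. Pardo, *Existence and uniqueness of coexistence states for the predator-prey model with diffusion: the scalar case*, Differential Integral Equations 6 (1993).
4. E. N. Dancer, J. López-Gómez and R. Ortega, *On the spectrum of some linear noncooperative elliptic systems with radial symmetry*, Differential Integral Equations 8 (1995).
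5. J. López-Gómez and E. Muñoz-Hernández, *Uniqueness of coexistence states in diffusive predator-prey models, at the occasion of the 100th anniversary of the first publication of V. Volterra on the predator-prey system*, arXiv:2611.24855.
6. J. F. C. Kingman, *A convexity property of positive matrices*, Quart. J. Math. 12 (1961).
7. J. Hofbauer, *An index theorem for dissipative semiflows*, Rocky Mountain J. Math. 20 (1990).
8. F. E. Browder, *On continuity of fixed points under deformations of continuous mappings*, Summa Brasil. Math. 4 (1960).
9. Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. 20 (1987).
10. E. N. Dancer, *On the existence and uniqueness of positive solutions for competing species models with diffusion*, Trans. Amer. Math. Soc. 326 (1991).
11. G. Dal Maso and U. Mosco, *Wiener's criterion and Γ-convergence*, Appl. Math. Optim. 15 (1987).
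12. G. Dal Maso and A. Malusa, *Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains*, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995); arXiv:funct-an/9303004.
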